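\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\eps}{\varepsilon}

\title{The Tradeoff Between Dimension and Relaxation\\ for Ordinal Embeddings into $\ell_p$ with $p>2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  An ordinal embedding with relaxation $\alpha$ keeps the order of any two
  distances that differ by more than a factor of $\alpha$. Alon, B\u{a}doiu,
  Demaine, Farach-Colton, Hajiaghayi, and Sidiropoulos introduced this notion
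  and showed that some $n$-point metrics need relaxation
  $\Omega(\log n/(\log d+\log\log n))$ in dimension $d$. The known upper bound
  for $\ell_p$ with finite $p$ is $O(\log n)$. It is inherited from Bourgain's
  theorem and does not improve as $d$ grows. We close this gap for every fixed
  $p>2$: for $\log^9 n\le d\le n$, the worst-case relaxation in $\ell_p^d$ is
  $\Theta(\log n/\log d)$. In particular, every metric has an ordinal embedding
  into $\ell_p$ with constant relaxation and dimension $n^{\eps}$, although
  expanders require distortion $\Omega(\log n)$ in any dimension.

  The construction rests on the fact that, for $p>2$, a cut can be subtracted
  from the metric of any finer partition without leaving $\ell_p$. A bound on a
  factorization norm lets us use this on all scales at once, with no dependence
  on the aspect ratio. We also prove the matching lower bound for all real
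  $p\ge1$, where counting sign patterns of polynomials is not available.
\end{abstract}

\section{Introduction}

Embedding a metric into a normed space is a standard first step in the design
of algorithms, and its cost in the worst case is well understood. Every
$n$-point metric embeds into $\ell_p$ with distortion $O(\log n)$~\cite{bou},
and $O(\log n)$ dimensions suffice for this~\cite{abn}. Additional dimensions
do not help. For every fixed finite $p$, expanders need distortion
$\Omega(\log n)$ no matter how large the dimension is~\cite{llr,mat97}.

Many applications, such as retrieval, ranking, and contrastive learning, only
ever compare distances. For them it is enough to preserve the \emph{order} of
the distances. Here the dimension does matter. The entire order can be kept
with about $n$ Euclidean dimensions, and a linear number is
necessary~\cite{bl}. To study smaller dimensions, Alon et al.~\cite{alon} only
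asked for the correct order of distances that differ by more than a factor of
$\alpha$, the \emph{relaxation}. An embedding with distortion $\alpha$ has
relaxation $\alpha$, so relaxation $O(\log n)$ is always possible. They also
showed that relaxation $\Omega(\log n/(\log d+\log\log n))$ can be necessary in
dimension $d$.

These two bounds differ by a factor of $\log\log n$ in polylogarithmic
dimension, and they drift apart as $d$ grows. For $d=n^\eps$, the lower bound
is constant while the upper bound is still logarithmic. The question is
therefore whether additional dimensions buy anything for ordinal embeddings,
given that they buy nothing for distortion. To our knowledge, no bound of
$o(\log n)$ for general metrics was known for any finite $p$ and any
$d\le n^{1-\eps}$.

We answer this question for all $p>2$. The lower bound turns out to be the
truth, up to a constant factor, from polylogarithmic dimension onwards.

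\subsubsection*{Outline}

Section~\ref{sec:results} contains the results and relates them to earlier
work. Section~\ref{sec:defs} fixes the notation, and Section~\ref{sec:core}
explains the ideas informally. We prove the upper bound in
Section~\ref{sec:upper} and the lower bound in Section~\ref{sec:lower}. Tools
that are standard or routine are collected in Appendix~\ref{sec:tools}.

\section{Results, Technical Contribution, Discussion}
\label{sec:results}

Let $\alpha_p(n,d)$ be the infimum of all $\alpha\ge1$ such that every
$n$-point metric has an ordinal embedding into $\ell_p^d$ with relaxation
$\alpha$. Throughout, $p$ is a fixed real number, and a subscript $p$ indicates
that hidden constants may depend on it.

\subsection{The Upper Bound}

\begin{theorem}\label{thm:upper}
  Let $2<p<\infty$ and let $k\ge1$ be an integer. Every metric on $n\ge2$
  points has an ordinal embedding into $\ell_p^d$ with relaxation $28k$ and
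  dimension $d\in O_p(n^{1/k}\log^8n)$.
\end{theorem}

Two choices of $k$ are worth noting. Constant $k$ gives constant relaxation in
dimension $n^\eps$. Thus, for general metrics and the same target space,
relaxation can be smaller than distortion by a factor of $\Omega(\log n)$,
which is the largest possible factor. Choosing $k$ close to
$\log n/\log\log n$ gives relaxation $O(\log n/\log\log n)$ in polylogarithmic
dimension.

A tradeoff of this shape was known for $\ell_\infty$, where
Matou\v{s}ek~\cite{mat96} achieves \emph{distortion} $O(k)$ with
$O(kn^{1/k}\log n)$ dimensions. The expander bound rules out such a result for
finite $p$. Accordingly, our embedding is far from preserving distances. It
replaces a distance $\delta$ by roughly $\delta^\theta$ for a tiny exponent
$\theta$, and the work lies in making the error so small that the order remains
visible.

The reason for the condition $p>2$ is that two independent random sign vectors
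are, in expectation, farther apart if they share their support than if their
supports are disjoint. David, Karthik, and Laekhanukit~\cite{dkl} used this
effect to realize complete bipartite graphs in logarithmic dimension. We use it
to subtract arbitrary cuts. Our other tools are the sparse covers of Awerbuch
and Peleg~\cite{ap}, heavy-path decompositions~\cite{st}, Grothendieck's
inequality, and the reuse of coordinates across distant scales, which goes back
to Assouad~\cite{ass}. The main technical contribution is to combine them in
Lemmas~\ref{lem:error} and~\ref{lem:window} so that the number of scales does
not enter the dimension.

\subsection{The Lower Bound}

\begin{theorem}\label{thm:lower}
  Let $1\le p<\infty$. There is a constant $c_p>0$ such that, for all
  sufficiently large $n$ and all $d\ge1$,
  \[
    \alpha_p(n,d)\ge c_p\,\frac{\log n}{\log d+\log\log n}.
  \]
\end{theorem}

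For Euclidean space this is the theorem of Alon et al.~\cite{alon}. Following
Matou\v{s}ek~\cite{mat96}, they compare the number of subgraphs of a dense
graph of high girth with the number of sign patterns of a system of
polynomials. This argument carries over to even integers $p$. Chatziafratis and
Indyk~\cite{ci} proved the Euclidean bound for the weaker requirement that only
distances with a common endpoint are compared. We use the same graphs. What is
new in Theorem~\ref{thm:lower} is that it needs no polynomial description of
the norm, so it covers every exponent in Theorem~\ref{thm:upper}.

\subsection{The Resulting Tradeoff}

\begin{corollary}\label{cor:tradeoff}
  Let $2<p<\infty$. For sufficiently large $n$ and $\log^9n\le d\le n$,
  \[
    \alpha_p(n,d)\in\Theta_p\!\left(\frac{\log n}{\log d}\right).
  \]
\end{corollary}
\begin{proof}
  The lower bound is Theorem~\ref{thm:lower}, as $\log\log n\le\log d$. For the
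  upper bound, let $k=\lceil10\log n/\log d\rceil$. Then
  $n^{1/k}\log^8n\le d^{1/10+8/9}=d^{89/90}$, so for large $n$ the embedding of
  Theorem~\ref{thm:upper} uses at most $d$ dimensions.
\end{proof}

We stress two limits of this result. The construction breaks down at $p=2$, and
we prove no new upper bound for $1\le p\le2$. Moreover, for $d$ between a
constant multiple of $\log n$ and $\log^9n$, Theorem~\ref{thm:lower} and the
upper bound $O(\log n)$ are a factor of $\log\log n$ apart. We have not tried
to optimize the exponent $9$.

There are other ways to weaken the requirement of keeping the entire order.
Avdiukhin et al.~\cite{acfy} keep only a given sparse set of comparisons, and
Arvanitakis, Chatziafratis, and Luo~\cite{acl} study which fraction of given
comparisons can be kept. In contrast, we keep every comparison in which the two
distances are sufficiently different.

\section{Formal Definitions}
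\label{sec:defs}

Let $(X,\delta)$ be a metric space with $n\ge2$ points. We write $\norm{\cdot}$
for the $p$-norm and $\log$ for the binary logarithm, and we set
$g=\lceil\log n\rceil$.

\subsubsection*{Ordinal Embeddings}

A map $f\colon X\to\ell_p^d$ is an \emph{ordinal embedding with relaxation
$\alpha$} if, for all $x,y,z,w\in X$,
\[
  \delta(x,y)>\alpha\,\delta(z,w)\quad\Longrightarrow\quad
  \norm{f(x)-f(y)}>\norm{f(z)-f(w)}.
\]
The case $z=w$ says that $f$ is injective. The definition is not affected by
scaling $\delta$.

\subsubsection*{Kernels, Partitions, and Cuts}

A \emph{kernel} is a symmetric real matrix indexed by $X$ with zero diagonal.
For a partition $\cP$ of $X$, the kernel $\sep_\cP$ is $1$ on pairs in
different blocks and $0$ otherwise. A \emph{cut} is a map
$\sigma\colon X\to\{-1,1\}$, and the kernel $\cut_\sigma$ is $1$ if
$\sigma(x)\ne\sigma(y)$ and $0$ otherwise. A map on $X$ \emph{respects} $\cP$
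if it is constant on each block. A kernel respects $\cP$ if its value on
$(x,y)$ depends only on the blocks of $x$ and $y$. In that case it vanishes
within each block. Whatever respects $\cP$ also respects every finer partition.

\subsubsection*{Scales}

For $i\in\mathbb Z$, let $\cP_i$ be the partition into the connected components
of the graph that joins $x$ and $y$ if $\delta(x,y)\le2^i$. These partitions
get coarser as $i$ grows. We abbreviate $\sep_i=\sep_{\cP_i}$. Note that each
block of $\cP_{i-g}$ has diameter at most $(n-1)2^{i-g}\le2^i$.

\subsubsection*{The Factorization Norm}

For a real matrix $M$, let $\gamma_2(M)$ be the minimum of
$\max_x\norm{u_x}_2\cdot\max_y\norm{v_y}_2$ over all families of Euclidean
vectors with $M(x,y)=\langle u_x,v_y\rangle$. The properties of $\gamma_2$ that
we need are listed in Appendix~\ref{sec:gamma}.

\section{Core Arguments}
\label{sec:core}

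\subsection{The Upper Bound}

We first write down the distances we would like to have and then show that
$\ell_p$ can provide them.

\subsubsection*{Sorting the Distances}

For each scale $i$, a sparse cover yields a kernel $T_i$ that is exactly $0$ on
distances up to $2^i$, exactly $1$ on distances above $14k\cdot2^i$, and
between $0$ and $1$ otherwise. Every positive combination of the $T_i$ orders
the distances correctly up to a factor of $O(k)$. We let the coefficients
double every $L$ scales and call the sum $\rho$. Distances that have to be
distinguished then differ in $\rho$ by a factor of at least $1+1/(2L)$.

\subsubsection*{Subtracting Cuts}

The kernel $T_i$ is a combination of cuts in which some coefficients are
negative. For $p>2$ we can afford a negative cut, provided that we pay for it
with a finer partition. Thus the plan is to replace $T_i$ by $\sep_i$, and to
let the partitions on lower scales pay for the error $T_i-\sep_i$.

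\subsubsection*{Many Scales}

Done scale by scale, this fails. Each scale provides one partition, but its
error may consist of cuts with total weight about $n^{1/(2k)}$. The remedy is
that the errors do not accumulate. The error on scale $i$ affects only pairs
that are first joined on one of the last $g$ scales. Using the tree formed by
the partitions, we show that the total error of \emph{any} number of scales has
weight at most $n^{1/(2k)}$ times a polylogarithmic factor. We choose $L$
larger than this bound and group the scales into windows of length $L$. The
partitions of one window then pay for the total error of the next.

\subsection{The Lower Bound}

Ordinal embeddings are hard to count because the inequalities they satisfy may
be arbitrarily close to ties. We force a margin by adding a large equilateral
set to the metric. In low dimension, its image is noticeably non-equilateral.
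Hence the embedded distances grow by a noticeable factor over $O(\log\alpha)$
scales, and by the pigeonhole principle they do so on a single scale. A graph
placed on this scale can be read off after rounding the embedding to a grid,
and grid configurations are easy to count.

\section{Ordinal Embeddings for $p>2$}
\label{sec:upper}

Fix $p>2$ and $k\ge1$. We use the parameters
\begin{equation}\label{eq:params}
  s=\lfloor n^{1/k}\ln n\rfloor+1,\quad
  \Gamma=g(g+1)(1+\sqrt s+2g),\quad
  \kappa=1-2^{2-p},\quad
  L=2\left\lceil\frac{20\Gamma}{\kappa}\right\rceil.
\end{equation}
Note that $0<\kappa<1$ and $L\ge2g$. We scale $\delta$ such that all non-zero
distances exceed $2^L$. Then $\cP_i$ consists of singletons for all $i\le L$.

\subsection{A Kernel That Sorts the Distances}

We start with a single scale.

\begin{lemma}\label{lem:threshold}
  For each $i\in\mathbb Z$ there is a kernel $T_i$ with entries in $[0,1]$ and
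  the following properties.
  \begin{enumerate}
  \item[(i)] $T_i(x,y)=0$ if $\delta(x,y)\le2^i$, and $T_i(x,y)=1$ if
    $\delta(x,y)>14k\cdot2^i$.
  \item[(ii)] $T_i$ respects $\cP_{i-g}$, and it is $1$ on pairs in different
    blocks of $\cP_i$.
  \item[(iii)] For every block $B$ of $\cP_i$, the restriction of $T_i$ to
    $B\times B$ has $\gamma_2$-norm at most $1+\sqrt s$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Set $T_i=1$ on pairs in different blocks of $\cP_i$. Such pairs have distance
  more than $2^i$, so this is consistent with (i). Now fix a block $B$ of
  $\cP_i$. Choose one representative from each block of $\cP_{i-g}$ inside $B$,
  let $Y$ be the set of representatives, and let $\bar x$ be the representative
  of $x\in B$. Then $\delta(x,\bar x)\le2^i$.

  Apply Lemma~\ref{lem:cover} to $Y$ with $r=3\cdot2^i$. We obtain a set
  $C(y)\subseteq Y$ for each $y\in Y$. Let $H(y,z)$ be $1$ if $z\in C(y)$ and
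  $0$ otherwise. For $x,y\in B$, define
  \[
    T_i(x,y)=1-\tfrac12\bigl(H(\bar x,\bar y)+H(\bar y,\bar x)\bigr).
  \]
  This is a kernel that satisfies (ii). If $\delta(x,y)\le2^i$, then
  $\delta(\bar x,\bar y)\le r$ and both values of $H$ are $1$. If
  $\delta(x,y)>14k\cdot2^i$, then $\delta(\bar x,\bar y)>12k\cdot2^i=4kr$ and
  both values are $0$. This proves (i).

  For (iii), use one coordinate for each distinct set $C(y)$. Let $u_y$ be the
  unit vector of the set $C(y)$, and let $v_z$ be the indicator vector of the
  sets that contain $z$. Then $H(y,z)=\langle u_y,v_z\rangle$, and $v_z$ has at
  most $s$ ones. Thus $\gamma_2(H)\le\sqrt s$, and (iii) follows from
  Lemma~\ref{lem:gamma}~(i) and~(ii).
\end{proof}

Our target kernel is
\begin{equation}\label{eq:rho}
  \rho=\sum_{i\ge0}2^{\lfloor i/L\rfloor}\,T_i.
\end{equation}
The sum is finite, as $T_i=0$ once $2^i$ exceeds the diameter. Moreover,
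$\rho(x,y)\ge T_0(x,y)=1$ for $x\ne y$. The next lemma shows that $\rho$ has
the desired order, with some room for error.

\begin{lemma}\label{lem:gap}
  If $\delta(x,y)>28k\,\delta(z,w)>0$, then
  $\rho(x,y)\ge\bigl(1+\frac1{2L}\bigr)\rho(z,w)$.
\end{lemma}
\begin{proof}
  Choose $i$ with $2^{i-1}<\delta(z,w)\le2^i$; our scaling ensures $i>0$. Let
  $S=\sum_{0\le h<i}2^{\lfloor h/L\rfloor}$. We have $T_h(z,w)=0$ for $h\ge i$,
  so $\rho(z,w)\le S$. As $\delta(x,y)>14k\cdot2^i$, we have $T_h(x,y)=1$ for
  $h\le i$, so $\rho(x,y)\ge S+2^{\lfloor i/L\rfloor}$. Each power of two
  occurs at most $L$ times in $S$, which gives
  $S\le2L\cdot2^{\lfloor i/L\rfloor}$. The claim follows.
\end{proof}

\subsection{The Total Error of Many Scales}

We now compare $T_i$ with $\sep_i$. The differences live on the nodes of a
tree, so we first bound the norm of matrices of this form. In a rooted tree
with leaf set $X$, we identify each node with the set of leaves below it.

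\begin{lemma}\label{lem:tree}
  Consider a finite rooted tree with leaf set $X$. For every inner node $v$,
  let $M_v$ be a symmetric matrix on $v\times v$ with entries in $[0,1]$ and
  $\gamma_2(M_v)\le\beta$. Assume that $M_v(x,y)$ depends only on the children
  of $v$ that contain $x$ and $y$, and that it is $0$ if they coincide. Extend
  each $M_v$ by zeros to $X\times X$. Then
  \[
    \gamma_2\Bigl(\sum_vM_v\Bigr)\le(g+1)(\beta+2g).
  \]
\end{lemma}
\begin{proof}
  For each inner node, call one largest child \emph{heavy} and the other
  children \emph{light}. Following heavy children partitions the nodes into
  paths, each ending in a leaf. Fix such a path $P$, let $X_P$ be its top node,
  and let $M_P$ be the sum of the $M_v$ over its inner nodes. For $x\in X_P$,
  let $e(x)$ be the lowest node of $P$ that contains $x$. If $e(x)$ is an inner
  node, let $m(x)\in[0,1]$ be the value of $M_{e(x)}$ between $x$ and any point
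  of the heavy child of $e(x)$. Otherwise let $m(x)=0$.

  For $x,y\in X_P$, only the higher of $e(x)$ and $e(y)$ can contribute to
  $M_P(x,y)$. Indeed, nodes above it have both points in the same child, and
  nodes below it miss one of them. Thus $M_P=D+Q+Q^{\top}$, where
  \[
    D(x,y)=\begin{cases}
      M_{e(x)}(x,y)&\text{if $e(x)=e(y)$ is an inner node,}\\
      0&\text{otherwise,}
    \end{cases}
  \]
  and $Q(x,y)$ is $m(x)$ if $e(x)$ is strictly above $e(y)$ and $0$ otherwise.
  The matrix $D$ is block-diagonal, and its blocks are submatrices of the
  $M_v$. Hence $\gamma_2(D)\le\beta$. The map $e$ takes at most $n\le2^g$
  values, so $Q$ arises from the comparison matrix in
  Lemma~\ref{lem:gamma}~(iv) by selecting and repeating rows and columns and by
  scaling rows with factors in $[0,1]$. Hence $\gamma_2(Q)\le g$, and
  $\gamma_2(M_P)\le\beta+2g$.

  A light child has at most half the size of its parent. Thus the number of
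  light nodes on the way from the root to $X_P$ lies in $\{0,\dots,g\}$. Paths
  for which this number is the same have disjoint top nodes, so the sum of
  their matrices is block-diagonal and has norm at most $\beta+2g$. Summing
  over the $g+1$ possible numbers proves the lemma.
\end{proof}

With this we obtain a bound that does not depend on the number of scales.

\begin{lemma}\label{lem:error}
  For every finite $I\subseteq\mathbb Z$, we have
  $\gamma_2\bigl(\sum_{i\in I}(T_i-\sep_i)\bigr)\le\Gamma$.
\end{lemma}
\begin{proof}
  By Lemma~\ref{lem:threshold}~(ii), the kernel $T_i-\sep_i$ vanishes on pairs
  in different blocks of $\cP_i$. Within a block of $\cP_i$ it equals $T_i$,
  which respects $\cP_{i-g}$.

  Split $I$ into its $g$ residue classes modulo $g$ and fix one of them. The
  partitions $\cP_i$ with $i$ in this residue class are nested. Take a finite
  range of them that starts below $\min I$ with the partition into singletons
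  and ends above $\max I$ with a single block. Their blocks form a rooted tree
  with leaf set $X$, in which the children of a block on level $i$ are the
  blocks on level $i-g$ inside it. For an inner node $v$ on level $i$, let
  $M_v$ be the restriction of $T_i$ to $v\times v$ if $i\in I$, and $0$
  otherwise. Then $\sum_vM_v$ is the part of our sum that belongs to the
  residue class. By Lemma~\ref{lem:threshold}~(iii), Lemma~\ref{lem:tree}
  applies with $\beta=1+\sqrt s$. Adding the bounds for the $g$ classes
  gives~$\Gamma$.
\end{proof}

A kernel with small norm is a combination of cuts with small coefficients.

\begin{lemma}\label{lem:cuts}
  Let $M$ be a kernel that respects a partition $\cQ$. Then
  $M=\sum_\sigma\lambda_\sigma\cut_\sigma$, where all cuts $\sigma$ respect
  $\cQ$ and the real coefficients satisfy
  $\sum_\sigma|\lambda_\sigma|\le10\,\gamma_2(M)$.
\end{lemma}
\begin{proof}
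  Restrict $M$ to one point from each block, apply Theorem~\ref{thm:groth}, and
  extend the result to the blocks. This gives $M(x,y)=\sum_t\mu_ta_t(x)b_t(y)$
  with $\sum_t|\mu_t|\le2\gamma_2(M)$ and maps $a_t,b_t\colon X\to\{-1,1\}$ that
  respect $\cQ$. As $M$ is symmetric with zero diagonal,
  \[
    M(x,y)=-\frac12\sum_t\mu_t\bigl(a_t(x)-a_t(y)\bigr)\bigl(b_t(x)-b_t(y)\bigr).
  \]
  With $u=(a_t+b_t)/2$ and $v=(a_t-b_t)/2$, the product of the two differences
  equals $(u(x)-u(y))^2-(v(x)-v(y))^2$. Both $u$ and $v$ take values in
  $\{-1,0,1\}$. Let $\sigma_+$, $\sigma_-$, and $\sigma_0$ be the cuts that
  separate the points with $u=1$, $u=-1$, and $u=0$, respectively, from the
  remaining points. Checking the three pairs of distinct values shows
  \[
    (u(x)-u(y))^2=
    2\cut_{\sigma_+}(x,y)+2\cut_{\sigma_-}(x,y)-\cut_{\sigma_0}(x,y),
  \]
  and likewise for $v$. So each $t$ contributes cuts of total weight at most
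  $5|\mu_t|$.
\end{proof}

\subsection{Realizing One Window}

The following lemma is the only place where $p>2$ matters, through the sign of
$\kappa$. We call a kernel \emph{elementary} if it has the form
$\sep_\cP-\kappa\cut_\sigma$, where the cut $\sigma$ respects the partition
$\cP$. Taking $\sigma$ constant shows that $\sep_\cP$ is elementary. In
particular, every $\cut_\sigma$ is elementary, with the sides of $\sigma$ as
partition.

\begin{lemma}\label{lem:elementary}
  For each elementary kernel $E=\sep_\cP-\kappa\cut_\sigma$, there is a random
  map $F\colon X\to\mathbb R^2$ that respects $\cP$ and satisfies, for all
  $x,y\in X$,
  \[
    \norm{F(x)-F(y)}^p\le2^p\quad\text{and}\quad
    \mathbb E\,\norm{F(x)-F(y)}^p=2^{p-1}E(x,y).
  \]
\end{lemma}
\begin{proof}
  Choose independent uniform signs $\xi_B$ for the blocks $B$ of $\cP$. For
  $x\in B$, let $F(x)=(\xi_B,0)$ if $\sigma(x)=1$ and $F(x)=(0,\xi_B)$
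  otherwise. Within a block, the distance is $0$. For different blocks on the
  same side of $\sigma$, its $p$th power is $0$ or $2^p$ with equal
  probability. For different sides, the $p$th power is
  $2=2^{p-1}(1-\kappa)$.
\end{proof}

For $j\ge0$, the $j$th \emph{window} is $I_j=\{jL,\dots,(j+1)L-1\}$. Let
\[
  U_j=\sum_{i\in I_j}\sep_i,\qquad
  M_j=\sum_{i\in I_j}(T_i-\sep_i),\qquad
  R_j=U_j+2M_{j+1}.
\]
So $R_j$ joins the partitions of one window with the error of the next. On the
first window all blocks are singletons, which implies $M_0=0$. Therefore
Equation~\eqref{eq:rho} becomes
\begin{equation}\label{eq:shift}
  \rho=\sum_{j\ge0}2^j(U_j+M_j)=\sum_{j\ge0}2^jR_j.
\end{equation}

\begin{lemma}\label{lem:window}
  Each $R_j$ is a non-negative combination of elementary kernels with total
  coefficient at most $2L$. All partitions involved are equal to or coarser
  than $\cP_{jL}$.
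\end{lemma}
\begin{proof}
  Let $\cQ=\cP_{(j+1)L-g}$. The kernel $M_{j+1}$ respects $\cQ$ by
  Lemma~\ref{lem:threshold}~(ii). Lemmas~\ref{lem:error} and~\ref{lem:cuts}
  give
  \[
    2M_{j+1}=\sum_\sigma\lambda_\sigma\cut_\sigma\quad\text{with}\quad
    \sum_\sigma|\lambda_\sigma|\le20\Gamma\le\frac{\kappa L}{2},
  \]
  where every $\sigma$ respects $\cQ$. Let $I'$ consist of the first $L/2$
  scales of $I_j$. As $L\ge2g$, the partition $\cP_i$ refines $\cQ$ for all
  $i\in I'$. Thus $\sep_i-\kappa\cut_\sigma$ is elementary for these $i$ and
  all our cuts $\sigma$. Let $\Lambda$ be the sum of $|\lambda_\sigma|$ over
  the negative coefficients. Then
  \begin{align*}
    R_j={}&\sum_{i\in I'}\ \sum_{\lambda_\sigma<0}
            \frac{2|\lambda_\sigma|}{\kappa L}\bigl(\sep_i-\kappa\cut_\sigma\bigr)
            +\sum_{i\in I'}\Bigl(1-\frac{2\Lambda}{\kappa L}\Bigr)\sep_i\\
          &+\sum_{i\in I_j\setminus I'}\sep_i
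            +\sum_{\lambda_\sigma>0}\lambda_\sigma\cut_\sigma.
  \end{align*}
  All coefficients are non-negative because $\Lambda\le\kappa L/2$. Those of
  the first three sums add up to $L$, and those of the last sum add up to at
  most $L/2$. Finally, $\cQ$ and all $\cP_i$ with $i\in I_j$ are equal to or
  coarser than $\cP_{jL}$.
\end{proof}

Sampling from this combination realizes $R_j$ up to a small additive error.
Let $N=\lceil(192L)^2\ln n\rceil$.

\begin{lemma}\label{lem:sample}
  For each $j\ge0$ there is a map $h_j\colon X\to\ell_p^{2N}$ that respects
  $\cP_{jL}$ and satisfies, for all $x,y\in X$,
  \[
    \norm{h_j(x)-h_j(y)}^p\le4L\quad\text{and}\quad
    \bigl|\,\norm{h_j(x)-h_j(y)}^p-R_j(x,y)\bigr|\le\frac1{48}.
  \]
\end{lemma}
\begin{proof}
  Pick an elementary kernel from Lemma~\ref{lem:window} with probability equal
  to its coefficient divided by $2L$, and let $F$ be the random map of
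  Lemma~\ref{lem:elementary} for it. With the remaining probability let $F=0$.
  Then $F$ respects $\cP_{jL}$. For each pair $x,y$, the random variable
  $4L\cdot2^{-p}\norm{F(x)-F(y)}^p$ lies in $[0,4L]$ and has mean $R_j(x,y)$.

  Concatenate $N$ independent copies of $F$ and multiply by
  $(4L\cdot2^{-p}/N)^{1/p}$ to obtain $h_j$. Then $\norm{h_j(x)-h_j(y)}^p$ is
  the average of $N$ independent copies of this variable. By Hoeffding's
  inequality, it deviates from its mean by more than $1/48$ with probability at
  most $2\exp(-2N/(192L)^2)\le2/n^2$. There are fewer than $n^2/2$ pairs, so
  some outcome works for all of them.
\end{proof}

\subsection{Putting Things Together}

Concatenating the maps $2^{j/p}h_j$ would approximate $\rho$ well enough, but
the dimension would grow with the number of windows. We avoid this by letting
distant windows share their coordinates.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
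  If $\cP_{jL}$ has only one block, then $h_j$ is constant and we take $h_j=0$.
  So only finitely many $h_j$ are non-zero. Let
  $\eps=1/(12Lp\,3^{p-1})$, and choose an integer $q\in O_p(\log L)$ with
  $q\ge1$ and
  \begin{equation}\label{eq:q}
    \frac{2\,(8\cdot2^{-q})^{1/p}}{1-2^{-1/p}}\le\eps.
  \end{equation}
  Define $f=(f_0,\dots,f_{q-1})\colon X\to\ell_p^{2Nq}$ by
  \[
    f_r=\sum_{j\equiv r\ (\mathrm{mod}\ q)}2^{j/p}h_j.
  \]
  We claim that, for all $x\ne y$,
  \begin{equation}\label{eq:final}
    \bigl|\,\norm{f(x)-f(y)}^p-\rho(x,y)\bigr|\le\frac{\rho(x,y)}{6L}.
  \end{equation}

  Fix $x\ne y$ and write $\rho$ for $\rho(x,y)$. Let $J$ be the largest index
  such that $x$ and $y$ lie in different blocks of $\cP_{JL}$. Then $J\ge1$ by
  our scaling. We have $T_i(x,y)=1$ on the entire window $I_{J-1}$, so
  \begin{equation}\label{eq:rho-large}
    \rho\ge L\,2^{J-1}.
  \end{equation}
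  Let $\Delta_j=2^{j/p}(h_j(x)-h_j(y))$. For $j>J$, both $\Delta_j$ and
  $R_j(x,y)$ vanish. Define $a\ge0$ by $a^p=\sum_{j\le J}\norm{\Delta_j}^p$.
  Equation~\eqref{eq:shift}, Lemma~\ref{lem:sample}, and
  Equation~\eqref{eq:rho-large} give
  \[
    |a^p-\rho|\le\frac{2^{J+1}}{48}\le\frac{\rho}{12L}.
  \]

  Next we compare $a$ with $b=\norm{f(x)-f(y)}$. The windows $j$ with
  $J-q<j\le J$ have distinct residues modulo $q$, so they use disjoint
  coordinates of $f$. If they were the only windows, then $a$ and $b$ would be
  equal. By the triangle inequality, the remaining windows change each of the
  two values by at most
  \[
    \sum_{0\le j\le J-q}\norm{\Delta_j}
    \le\frac{(4L\cdot2^{J-q})^{1/p}}{1-2^{-1/p}}
    \le\frac{(8\cdot2^{-q}\rho)^{1/p}}{1-2^{-1/p}}.
  \]
  Thus $|a-b|\le\eps\rho^{1/p}$ by Equation~\eqref{eq:q}. In particular, $a$
  and $b$ are at most $3\rho^{1/p}$, and the mean value theorem gives
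  $|a^p-b^p|\le p\,3^{p-1}\eps\rho=\rho/(12L)$. This proves
  Equation~\eqref{eq:final}.

  It follows that $f$ is injective. Moreover,
  $(1-\frac1{6L})(1+\frac1{2L})>1+\frac1{6L}$. Hence Lemma~\ref{lem:gap} and
  Equation~\eqref{eq:final} show that $f$ has relaxation $28k$.

  It remains to bound the dimension. By Equation~\eqref{eq:params}, we have
  $L^2\in O_p(n^{1/k}\log^6n)$. Thus $N\in O_p(n^{1/k}\log^7n)$ and
  $q\in O_p(\log n)$, which yields $2Nq\in O_p(n^{1/k}\log^8n)$.
\end{proof}

\section{The Lower Bound for Real Exponents}
\label{sec:lower}

Fix $1\le p<\infty$. Let $\alpha$ be a positive integer such that every
$n$-point metric has an ordinal embedding into $\ell_p^d$ with relaxation
$\alpha$. It suffices to bound such integers $\alpha$ from below, since
$\lfloor\alpha_p(n,d)\rfloor+1\le2\alpha_p(n,d)$ is one of them. We may assume
$d\le n^{1/5}$ and $\alpha\le\log n$, as Theorem~\ref{thm:lower} is trivial
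otherwise. Let $\eta\in\Theta_p(d^{-2})$ and $M\in O_p(d^4)$ be as in
Lemma~\ref{lem:equilateral}, and set
\[
  m=\lceil\log(2\alpha)\rceil,\qquad
  \nu=\left\lfloor\frac{n}{2m}\right\rfloor,\qquad
  \ell=2\alpha+1,\qquad
  \zeta=\frac{\eta}{2m}.
\]
For sufficiently large $n$, we have $M\le n/2$ and $\nu\ge\sqrt n$.

By Theorem~\ref{thm:girth}, there is a graph $G$ with $\nu$ vertices, at least
$\nu^{1+1/\ell}/9$ edges, and no cycle of length at most $\ell$. Adding bridges
if necessary, we may assume that $G$ is connected. The next lemma shows that
its connected spanning subgraphs can be represented with a margin.

\begin{lemma}\label{lem:margin}
  For every connected spanning subgraph $H$ of $G$, there is a map
  $\varphi\colon V(G)\to\ell_p^d$ under which the edges of $H$ have length at
  most $1$ and all other edges of $G$ have length more than $1+\zeta$.
\end{lemma}
\begin{proof}
  We build an $n$-point metric from several parts. For each
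  $i\in\{0,\dots,m-1\}$, the part $H_i$ is a copy of the shortest-path metric
  of $H$, multiplied by $2^i$. Another part $Z$ consists of $M$ points with
  mutual distance $2\alpha$. These parts have at most $n$ points in total, and
  each remaining point forms its own part. Points in different parts have one
  common distance that exceeds the diameter of every part.

  Let $f$ be an ordinal embedding of this metric with relaxation $\alpha$. For
  $t\ge1$, let $A(t)$ be the maximum of $\norm{f(x)-f(y)}$ over all pairs with
  $\delta(x,y)\le t$. Then $A$ is positive and non-decreasing, and
  \begin{equation}\label{eq:envelope}
    \delta(x,y)>\alpha t\quad\Longrightarrow\quad\norm{f(x)-f(y)}>A(t).
  \end{equation}
  In particular, all distances within $f(Z)$ lie between $A(1)$ and $A(2^m)$.
  By Lemma~\ref{lem:equilateral}, this implies $A(2^m)>(1+\eta)A(1)$. Hence
  some $i\in\{0,\dots,m-1\}$ satisfies
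  \[
    A(2^{i+1})\ge(1+\eta)^{1/m}A(2^i)\ge(1+\zeta)A(2^i).
  \]

  Let $\varphi$ be the restriction of $f/A(2^i)$ to $H_i$. The edges of $H$
  have distance $2^i$ in $H_i$, so their images have length at most $1$. If
  $uv$ is an edge of $G$ but not of $H$, then every path from $u$ to $v$ in $H$
  has at least $\ell$ edges. Thus $\delta(u,v)\ge2^i\ell>\alpha\,2^{i+1}$, and
  Equation~\eqref{eq:envelope} shows that its image has length more than
  $1+\zeta$.
\end{proof}

With a margin at hand, the counting is elementary.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
  Fix a spanning tree of $G$. It is contained in $2^{|E(G)|-\nu+1}$ spanning
  subgraphs $H$. For each of them, take the map $\varphi$ from
  Lemma~\ref{lem:margin} and translate one vertex to the origin. As $H$ is
  connected, all coordinates then lie in $[-\nu,\nu]$. Round each coordinate to
  the nearest multiple of $\zeta/(4d)$. This changes each distance by at most
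  $\zeta/4$. Hence $H$ consists exactly of those edges of $G$ whose rounded
  length is less than $1+\zeta/2$, and different subgraphs have different
  rounded maps.

  Each rounded coordinate has at most $11\nu d/\zeta$ possible values. Comparing
  the two counts gives
  \[
    \frac{\nu^{1+1/\ell}}{9}-\nu\le\nu d\log\frac{11\nu d}{\zeta}.
  \]
  The logarithm on the right is in $O_p(\log n)$. Therefore
  $n^{1/(2\ell)}\le\nu^{1/\ell}\in O_p(d\log n)$, that is,
  \[
    \frac{\log n}{2(2\alpha+1)}\le\log d+\log\log n+O_p(1).
  \]
  Solving for $\alpha$ concludes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{abn} I.~Abraham, Y.~Bartal, and O.~Neiman. Advances in metric
  embedding theory. \emph{Advances in Mathematics} 228, 2011.

\bibitem{alon03} N.~Alon. Problems and results in extremal combinatorics---I.
  \emph{Discrete Mathematics} 273, 2003.

\bibitem{alon} N.~Alon, M.~B\u{a}doiu, E.~D.~Demaine, M.~Farach-Colton,
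  M.~Hajiaghayi, and A.~Sidiropoulos. Ordinal embeddings of minimum relaxation:
  General properties, trees, and ultrametrics. \emph{ACM Transactions on
  Algorithms} 4(4), 2008.

\bibitem{alonp} N.~Alon and P.~Pudl\'ak. Equilateral sets in $l_p^n$.
  \emph{Geometric and Functional Analysis} 13, 2003.

\bibitem{acl} D.~Arvanitakis, V.~Chatziafratis, and Y.~Luo. Provable accuracy
  collapse in embedding-based representations under dimensionality mismatch. In
  \emph{ICML}, 2026. arXiv:2605.03346.

\bibitem{ass} P.~Assouad. Plongements lipschitziens dans $\mathbb R^n$.
  \emph{Bulletin de la Soci\'et\'e Math\'ematique de France} 111, 1983.

\bibitem{acfy} D.~Avdiukhin, V.~Chatziafratis, O.~Fischer, and G.~Yaroslavtsev.
  Embedding dimension of contrastive learning and $k$-nearest neighbors. In
  \emph{NeurIPS}, 2024.

\bibitem{ap} B.~Awerbuch and D.~Peleg. Sparse partitions. In \emph{FOCS}, 1990.

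\bibitem{bl} Y.~Bilu and N.~Linial. Monotone maps, sphericity and bounded
  second eigenvalue. \emph{Journal of Combinatorial Theory, Series B} 95, 2005.

\bibitem{bou} J.~Bourgain. On Lipschitz embedding of finite metric spaces in
  Hilbert space. \emph{Israel Journal of Mathematics} 52, 1985.

\bibitem{ci} V.~Chatziafratis and P.~Indyk. Dimension-accuracy tradeoffs in
  contrastive motifs for triplets, terminals \& top-$k$ nearest neighbors. In
  \emph{SOSA}, 2024.

\bibitem{dkl} R.~David, Karthik C.~S., and B.~Laekhanukit. On the complexity of
  closest pair via polar-pair of point-sets. \emph{SIAM Journal on Discrete
  Mathematics} 33, 2019.

\bibitem{llr} N.~Linial, E.~London, and Y.~Rabinovich. The geometry of graphs
  and some of its algorithmic applications. \emph{Combinatorica} 15, 1995.

\bibitem{lmss} N.~Linial, S.~Mendelson, G.~Schechtman, and A.~Shraibman.
  Complexity measures of sign matrices. \emph{Combinatorica} 27, 2007.

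\bibitem{mat96} J.~Matou\v{s}ek. On the distortion required for embedding
  finite metric spaces into normed spaces. \emph{Israel Journal of Mathematics}
  93, 1996.

\bibitem{mat97} J.~Matou\v{s}ek. On embedding expanders into $\ell_p$ spaces.
  \emph{Israel Journal of Mathematics} 102, 1997.

\bibitem{matbook} J.~Matou\v{s}ek. \emph{Lectures on Discrete Geometry}.
  Springer, 2002.

\bibitem{st} D.~D.~Sleator and R.~E.~Tarjan. A data structure for dynamic
  trees. \emph{Journal of Computer and System Sciences} 26, 1983.

\end{thebibliography}

\appendix

\section{Basic Technical Tools}
\label{sec:tools}

\subsection{The Factorization Norm}
\label{sec:gamma}

The following facts are standard.

\begin{lemma}\label{lem:gamma}
  \leavevmode
  \begin{enumerate}
  \item[(i)] $\gamma_2$ is a norm, it is invariant under transposition, and it
    equals $1$ on all-ones matrices.
  \item[(ii)] $\gamma_2$ does not increase if we delete or repeat rows or
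    columns, or multiply rows by numbers in $[-1,1]$.
  \item[(iii)] If a matrix is zero outside of blocks with pairwise disjoint row
    sets and pairwise disjoint column sets, then its norm is the largest norm
    of a block.
  \item[(iv)] The comparison matrix on $\{0,\dots,2^g-1\}$, whose entry $(a,b)$
    is $1$ if $a<b$ and $0$ otherwise, has norm at most $g$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  We may rescale a factorization such that the longest row vector and the
  longest column vector have equal length. Concatenating two such
  factorizations gives the triangle inequality, and placing the factorizations
  of the blocks in orthogonal subspaces gives (iii). The other claims in (i)
  and (ii) are immediate. For (iv), classify the pairs $a<b$ by the most
  significant bit in which they differ. Each of the $g$ classes consists of
  all-ones blocks with disjoint row sets and disjoint column sets, one for each
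  common prefix.
\end{proof}

We use Grothendieck's inequality in its dual form, with the fact that the real
Grothendieck constant is less than $2$; see, e.g.,~\cite{lmss}.

\begin{theorem}[Grothendieck]\label{thm:groth}
  Every real matrix $M$ is a finite sum $\sum_t\mu_ta_tb_t^{\top}$, where the
  vectors $a_t$ and $b_t$ have entries in $\{-1,1\}$ and
  $\sum_t|\mu_t|\le2\gamma_2(M)$.
\end{theorem}

\subsection{Sparse Covers}

The next lemma is a variant of the construction by Awerbuch and
Peleg~\cite{ap}. We write $B(y,r)$ for the closed ball in $Y$.

\begin{lemma}\label{lem:cover}
  Let $Y$ be a metric space with at most $n$ points, let $r>0$, let $k\ge1$ be
  an integer, and let $s=\lfloor n^{1/k}\ln n\rfloor+1$. There are sets $C(y)$
  for $y\in Y$ with $B(y,r)\subseteq C(y)\subseteq B(y,4kr)$ such that each
  point lies in at most $s$ distinct sets.
\end{lemma}
\begin{proof}
  We proceed in phases. At the start of a phase, let $V$ be the set of points
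  that have no set yet. While $V$ is non-empty, pick $y\in V$ and
  $j\in\{0,\dots,k-1\}$ with
  \[
    |V\cap B(y,2(j+1)r)|\le n^{1/k}\,|V\cap B(y,2jr)|.
  \]
  Such a $j$ exists, as otherwise $B(y,2kr)$ would have more than $n$ points.
  Let $K=V\cap B(y,2jr)$. For all $z\in K$, let $C(z)$ be the set of points of
  $Y$ at distance at most $r$ from $K$. Then
  $B(z,r)\subseteq C(z)\subseteq B(z,4kr)$. Remove $B(y,2(j+1)r)$ from $V$ and
  continue.

  Different sets $K$ of one phase are more than $2r$ apart, so the sets created
  in one phase are disjoint. Each phase assigns a set to at least an $n^{-1/k}$
  fraction of the points that had none. As $n(1-n^{-1/k})^s<1$, there are at
  most $s$ phases.
\end{proof}

\subsection{Nearly Equilateral Sets}

A crude bound is enough for our purpose. It follows from the rank method of
Alon~\cite{alon03} and of Alon and Pudl\'ak~\cite{alonp}.

\begin{lemma}\label{lem:equilateral}
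  Let $1\le p<\infty$, $K=2p\,3^{p-1}$, $\eta=1/(9(1+K^2)d^2)$, and
  $M=\lceil\eta^{-2}\rceil$. Among any $M$ distinct points of $\ell_p^d$, the
  largest distance exceeds $1+\eta$ times the smallest.
\end{lemma}
\begin{proof}
  Assume that all distances lie in $[1,1+\eta]$ and that one point is the
  origin. Then all coordinates lie in $[-2,2]$. Round them to the nearest
  multiples of $\eta/d$. Afterwards, each coordinate takes at most $7d/\eta$
  values, and the distances lie in $[1-\eta,1+2\eta]$.

  Let $W(x,y)=1-\norm{x-y}^p$ for the rounded points. Each coordinate
  contributes a matrix with at most $7d/\eta$ distinct rows, so
  $\rank W\le8d^2/\eta$. On the other hand, $W$ is symmetric, its diagonal
  entries are $1$, and all other entries have absolute value at most $K\eta$.
  The Cauchy--Schwarz inequality for its eigenvalues gives
  \[
    \rank W\ge\frac{(\tr W)^2}{\tr(W^2)}
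    \ge\frac{1}{1/M+K^2\eta^2}
    \ge\frac{1}{(1+K^2)\eta^2}=\frac{9d^2}{\eta},
  \]
  which is a contradiction.
\end{proof}

\subsection{Graphs of High Girth}

The following is a classical result of Erd\H{o}s; see
\cite[Section~15.3]{matbook}.

\begin{theorem}\label{thm:girth}
  For all integers $\ell\ge3$ and $\nu\ge2$, there is a graph with $\nu$
  vertices, at least $\nu^{1+1/\ell}/9$ edges, and no cycle of length at most
  $\ell$.
\end{theorem}

\end{document}
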